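\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp decay thresholds for the Sommerfeld--Rellich radiation condition in 2-D stratified media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Helmholtz equation in a perturbed planar open waveguide, with the radiation condition introduced by Ciraolo. He proved well-posedness for small perturbations that are confined to a strip and decay like $R^{-2-\ep}$, and he left open whether this rate can be improved.

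We find the optimal rate. For real or absorbing perturbations of any size and any support, decay $o(R^{-5/4})$ is sufficient, while $O(R^{-5/4})$ is not as soon as there is a guided mode. If the weight on the guided modes is dropped from the condition, the threshold becomes $R^{-7/6}$ in general and integrability in a strip. For uniqueness in a strip, we replace smallness by $p\in L^1$.
\end{abstract}

\section{Introduction}\label{sec intro}
A solution of the Helmholtz equation in the plane is determined by its source only after a condition at infinity has been imposed. In a homogeneous medium with wavenumber $\kappa$, Rellich's form \cite{Re} of the Sommerfeld condition is
\[
\lim_{R\to\infty}\int_{\de B_R}|\de_\nu u-i\kappa u|^2\,d\ell=0,
\]
where $B_R$ is the disc of radius $R$ and $\nu$ is the outward normal. This constrains $u$ on every large circle, and it cannot be met if the source or the perturbation of the medium decays too slowly. In this paper we determine the critical decay for
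\begin{equation}\label{helm}
\Delta u+[k^2n(x)^2+p(x,z)]u=f,\qquad X=(x,z)\in\RR^2 .
\end{equation}
Here $k,h>0$, the index $n$ is real, bounded and measurable, and $n(x)=n_\pm>0$ for $\pm x>h$. The decay of the complex-valued functions $p$ and $f$ is measured by
\[
p^*(R)=\sup_{|X|\ge R}\|p\|_{L^2(B_1(X))},\qquad
f^\sharp(R)=\Big(\frac1R\int_{R<|X|<2R}|f|^2\Big)^{1/2}.
\]
We always assume that $p^*(0)<\infty$ and $f\in L^2(\RR^2)$. Solutions belong to $H^2_{loc}$.

The operator $L=\de_x^2+k^2n^2$ on $L^2(\RR)$ has finitely many eigenvalues $\beta_1^2>\dots>\beta_M^2$, with $M\ge0$ and $\beta_l>k\max n_\pm$. Its real normalized eigenfunctions $e_l$ are the guided modes. They decay exponentially, and $e_1>0$. The guided and radiating components of a bounded solution are
\[
u_l=e_l(x)a_l(z),\quad a_l(z)=\int_\RR u(x,z)e_l(x)\,dx,\qquad u_0=u-\sum_{l=1}^Mu_l .
\]
Put $[x]_h=\operatorname{sgn}(x)(|x|-h)_+$, $d(X)=([x]_h^2+z^2)^{1/2}$, $\Omega_R=\{d<R\}$ and $Q_R=(-R,R)^2$. For $\gamma\ge0$ let
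\[
\EE_\gamma(R)=\int_{\de\Omega_R}|\de_\nu u_0-iknu_0|^2d\ell
+R^\gamma\sum_{l=1}^M\int_{\de Q_R}|\de_\nu u_l-i\beta_lu_l|^2d\ell .
\]
We study the radiation conditions
\begin{equation}\tag{$R_\gamma$}
\lim_{R\to\infty}\EE_\gamma(R)=0 .
\end{equation}

Condition $(R_{1/2})$ was introduced by Ciraolo \cite{Ci}, following \cite{CM} and \cite{Xu}. The unweighted variant in \cite{Ci} is equivalent to $(R_0)$. With $G$ the outgoing Green's function for $p=0$, his hypotheses are:
\begin{enumerate}[(H1)]
\item $p=0$ for $|x|>x_0$, for some $x_0$;
\item $\sup_{Y}\int_{\RR^2}|G(X,Y)p(X)|\,dX<1$;
\item $p\in L^2$ and $\int_{\de\Omega_R}|p|^2d\ell\le c_1R^{-3-2\delta}$.
\end{enumerate}
Theorem 1.1 of \cite{Ci} gives uniqueness under (H1) and (H2). Theorem 1.2 there gives existence if, in addition, $f$ satisfies (H1) and both $f$ and $p$ satisfy (H3) with $\delta>\frac12$. Whether the exponent $\delta$ can be improved is left open.

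The other results that we know of concern compact defects or different conditions at infinity. For compact defects of any size, well-posedness under a modal condition and absence of trapped modes are proved in \cite{BDHC} and \cite{Ha}; see \cite{ABFH} for junctions. Microlocal conditions for waveguide networks are given in \cite{EM} and \cite{EMQV}. Limiting absorption and absence of eigenvalues in stratified media are treated in \cite{We} and \cite{DP}. In the framework of Agmon and H\"ormander \cite{AH}, the radiation condition is averaged in $R$; see \cite{AIIS} for $N$-body operators and \cite{Wa} for an impedance half-space. Averaging hides the two effects that produce the thresholds below. We shall use the averaged condition
\begin{equation}\label{avg}
\lim_{R\to\infty}\frac1R\int_1^R\EE_0(s)\,ds=0,
\end{equation}
which follows from each $(R_\gamma)$, as an intermediate step. We say that $p$ is \emph{short range} if $\int_0^\infty p^*(R)\,dR<\infty$.

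Our first result concerns uniqueness.

\begin{theorem}\label{teo1}
In each of the following cases, \eqref{helm} has at most one bounded solution satisfying \eqref{avg}:
\begin{enumerate}[(a)]
\item $\Im p\ge0$, $p$ satisfies (H1), and $p\in L^1(\RR^2)$;
\item $\Im p\ge0$ and $p$ is short range;
\item $p$ is short range and satisfies (H2).
\end{enumerate}
\end{theorem}

Case (a) requires no rate of decay. If $M\ge1$ and $\Im p\ge0$, it shows that the supremum in (H2) need only be finite (Remark \ref{rem finite}). Case (b) is a statement of the kind familiar from \cite{We}, \cite{DP} and \cite{AIIS}. We prove it because we need it for rough coefficients and $n_+\neq n_-$. Some assumption such as $\Im p\ge0$ or (H2) is needed even when $n\equiv1$: take a smooth $u$ without zeros that equals $H_0^{(1)}(k|X|)$ for $|X|>1$, and set $p=-(\Delta u+k^2u)/u$.

The next two theorems are the main results.

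\begin{theorem}\label{teo2}
Let $p$ be short range, and assume that $\Im p\ge0$ or that (H2) holds. Let $\int_1^\infty f^\sharp\,dR<\infty$. Then \eqref{helm} has exactly one bounded solution satisfying \eqref{avg}. This solution satisfies $(R_\gamma)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $p^*(R)+f^\sharp(R)=o(R^{-\mu})$, where $\mu=\max\{\frac76,\,1+\frac\gamma2\}$;
\item $p$ and $f$ satisfy (H1), and either $\gamma=0$ or $p^*(R)+f^\sharp(R)=o(R^{-1-\gamma/2})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{teo3}
In the following statements $p$ is real and bounded.
\begin{enumerate}[(a)]
\item For every $n$ there are $p=O(|X|^{-7/6})$ and a rapidly decreasing $f$ such that no bounded solution of \eqref{helm} satisfies $(R_0)$.
\item If $M\ge1$ and $\gamma>0$, there are $p=O(|X|^{-1-\gamma/2})$ satisfying (H1) and a compactly supported $f$ such that no bounded solution satisfies $(R_\gamma)$.
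\item Let $M\ge1$. Let $m:[0,\infty)\to(0,\infty)$ be nonincreasing, with $\inf_t m(2t)/m(t)>0$ and $\int_0^\infty m=\infty$. There is $p$ satisfying (H1) and $|p|\le m(|X|)$ such that \eqref{helm} with $f=0$ has a nonzero bounded solution satisfying $(R_0)$. For every $\gamma$, the same holds for $(R_\gamma)$ with some $p=O(|X|^{-1})$.
\end{enumerate}
Nonexistence as in (a) and (b) also occurs with $p=0$, for a source with $\|f\|_{L^2(\de\Omega_R)}=O(R^{-7/6})$ in case (a), and for a source satisfying (H1) with $\|f\|_{L^2(\de\Omega_R)}=O(R^{-1-\gamma/2})$ in case (b).
\end{theorem}

By the coarea formula, (H3) for $p$ and $f$ gives $p^*+f^\sharp=O(R^{-3/2-\delta})$. Thus Theorem \ref{teo2} contains \cite[Theorem 1.2]{Ci}, and the question about $\delta$ has the following answer. For every medium with $M\ge1$, the problem is uniquely solvable for all real $p$ and all $f$ satisfying (H3) if and only if $\delta$ lies in the range below.
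\begin{center}
\begin{tabular}{c|cc}
 & arbitrary support & under (H1)\\ \hline
$(R_{1/2})$ & $\delta>-1/4$ & $\delta>-1/4$\\
$(R_0)$ & $\delta>-1/3$ & $\delta>-1/2$
\end{tabular}
\end{center}
If $M=0$, the conditions coincide and the exact range for arbitrary support is $\delta>-1/3$. For $M=0$ under (H1), we do not claim that $\delta>-1/2$ is optimal.

The exponent $1+\gamma/2$ comes from backscattering of a guided mode. The exponent $7/6$ comes from distant sources that focus on a caustic lying along $\de\Omega_R$. The resulting loss $R^{1/6}$ is the one known for traces of waves on curved hypersurfaces \cite{Ta}, \cite{BGT}. In a stratified medium the far-field amplitude is singular at the critical and grazing angles. The main point is that it still has half a derivative in $L^2$, in the Besov sense, which is more than the one sixth required.

In Section \ref{sec prel} we estimate the Green's operator on the curves $\de\Omega_R$. Theorems \ref{teo1}, \ref{teo2} and \ref{teo3} are proved in Sections \ref{sec uniq}, \ref{sec exist} and \ref{sec sharp}.

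\section{Preliminaries}\label{sec prel}
We write $V=k^2n^2$, $P=\Delta+V=\de_z^2+L$, $k_\pm=kn_\pm$, $k_0=\min k_\pm$ and $k_*=\max k_\pm$. A hat denotes the Fourier transform in $z$, and $D_z=-i\de_z$. Let $K_0=B_1$, $K_j=B_{2^j}\setminus B_{2^{j-1}}$, and
\[
\|f\|_\BB=\sum_{j\ge0}2^{j/2}\|f\|_{L^2(K_j)},\qquad
\|u\|_{\BB^*}=\sup_{R\ge1}R^{-1/2}\|u\|_{L^2(B_R)} .
\]
We write $u\in\BB_0^*$ if $\|u\|_{L^2(B_R)}=o(R^{1/2})$. The assumption on $f$ in Theorem \ref{teo2} means that $f\in\BB$. With $\pi_j=2^jp^*(\inf_{K_j}|X|)$, the function $p$ is short range if and only if $\sum\pi_j<\infty$, and then $Rp^*(R)\to0$.

The embedding $H^2\subset L^\infty$ and interior elliptic estimates give
\begin{gather}
\|pu\|_{L^2(S)}\le Cp^*(R)\|u\|_{H^2(S+B_1)}\quad\text{if }S\cap B_R=\emptyset,\label{prod}\\
\|u\|_{L^\infty(B_1(X))}+\|u\|_{H^2(B_1(X))}\le C\|u\|_{L^2(B_2(X))}+C\|(P+p)u\|_{L^2(B_2(X))}.\label{ell}
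\end{gather}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{slice}
\int_{|\zeta|\ge t}\|\psi(\cdot,\zeta)\|_2\,d\zeta\le C\sum_{2^j>t}2^{j/2}\|\psi\|_{L^2(K_j)},
\end{equation}
and the same holds with the two variables exchanged.

By \eqref{ell}, a bounded solution is bounded in $H^2$ on unit discs. Hence $a_l$ and $a_l'$ are bounded and uniformly continuous, and
\begin{equation}\label{guid}
\int_{\de Q_R}|\de_\nu u_l-i\beta_lu_l|^2d\ell=\sum_\pm|\pm a_l'(\pm R)-i\beta_la_l(\pm R)|^2+O(e^{-cR}).
\end{equation}
The same formula holds on $\de\Omega_R$ with error $o(1)$. This is why the unweighted condition of \cite{Ci}, which uses $\de\Omega_R$ throughout, is equivalent to $(R_0)$.

We first consider a homogeneous medium. Fix $\kappa>0$, let $\omega(\alpha)=(\cos\alpha,\sin\alpha)$, and let $\Phi=\frac1{4i}H_0^{(1)}(\kappa|X|)$. For a $2\pi$-periodic function $b$ set
\[
\HH b(X)=\int_{-\pi}^{\pi}e^{i\kappa X\cdot\omega(\alpha)}b(\alpha)\,d\alpha,\qquad
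[b]=\|b\|_2+\sup_{t\ne0}\frac{\|b(\cdot+t)-b\|_2}{|t|^{1/2}} .
\]
We use three classical bounds (\cite{AH}, \cite[Ch.~14]{Ho}): $\|\HH b\|_{\BB^*}\le C\|b\|_2$; the Fourier transform of $f$ has $L^2$ norm at most $C\|f\|_\BB$ on the circle of radius $\kappa$; and $\|\Phi*f\|_{\BB^*}\le C\|f\|_\BB$. For stationary phase and van der Corput's lemma see \cite[Ch.~VIII]{St}. Let $S_R(w)$ be the norm of $|w|+|\nabla w|$ in $L^2(\de B_R)$.

\begin{lemma}\label{lem herg}
For $R\ge1$,
\[
S_R(\HH b)\le C\|b\|_2+C\min\{R^{1/6}\|b\|_2,\,R^{-1/3}[b]\}\le C\|b\|_2^{2/3}[b]^{1/3}.
\]
If $[b]<\infty$ and $b=0$ where $\cos\alpha<0$, then the norm of $(\de_\nu-i\kappa)\HH b$ in $L^2(\de B_R\cap\{x>0\})$ tends to zero.
\end{lemma}

\begin{proof}
If $b_m$ are the Fourier coefficients of $b$, then $\|\HH b\|_{L^2(\de B_R)}^2=cR\sum|b_m|^2J_m(\kappa R)^2$. Van der Corput's lemma gives $|J_m(t)|\le Ct^{-1/3}$ for all $m$, and $|J_m(t)|\le Ct^{-1/2}$ for $|m|\le t/2$. Averaging $\|b(\cdot+t)-b\|_2^2$ over $0<t<2/N$ gives $\sum_{|m|\ge N}|b_m|^2\le C[b]^2/N$. We take $N=\kappa R/2$, and apply the same argument to $\nabla\HH b=\HH(i\kappa\omega b)$. This proves the first inequality. The second follows from $\min\{s,t\}\le s^{2/3}t^{1/3}$.

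For smooth $b$, stationary phase shows that the norm in the last assertion tends to $c\|b\|_{L^2(\cos\alpha<0)}$. If $[b]<\infty$, its mollifications satisfy $\|b-b_\ep\|_2\to0$ and $[b-b_\ep]\le2[b]$. By the estimate just proved, the limit formula extends to $b$.
\end{proof}

For $\rho,R\ge1$ we set
\[
\Theta(\rho,R)=\rho^{1/2}+\rho^{2/3}\min\{(R/\rho)^{1/6},(\rho/R)^{1/3}\}.
\]
Thus $S_R(\HH b)\le C\Theta(\rho,R)$ whenever $\|b\|_2\le\rho^{1/2}$ and $[b]\le\rho$.

\begin{lemma}\label{lem free}
If $f$ is supported in $B_\rho$, then $S_R(\Phi*f)\le C\Theta(\rho,R)\|f\|_2$.
\end{lemma}

\begin{proof}
Choose $\chi_1,\chi_2\in C_c^\infty(\RR^2)$ whose sum is $1$ near the circle of radius $\kappa$. We require the $z$-frequency to have modulus at most $0.9\kappa$ on $\operatorname{supp}\chi_1$, and likewise the $x$-frequency on $\operatorname{supp}\chi_2$. Put $f_j=\chi_j(D)f$. The $H^2$ norm of $\Phi*(f-f_1-f_2)$ is at most $C\|f\|_2$, so by symmetry it suffices to treat $f_1$. With $\sigma=(\kappa^2-\tau^2)^{1/2}$,
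\[
\Phi*f_1(x,z)=\frac1{4\pi i}\int_\RR\int e^{i\sigma|x-\xi|+i\tau z}\hat f_1(\xi,\tau)\frac{d\tau}{\sigma}\,d\xi .
\]
For $\pm(x-\xi)>0$ the inner integral equals $\HH b_\xi^\pm$, where
\[
b_\xi^\pm(\alpha)=e^{-i\kappa\xi\cos\alpha}\hat f_1(\xi,\kappa\sin\alpha)\one_{\pm\cos\alpha>0}.
\]
Let $N(\xi)$ be the $L^2$ norm of $(1+|X|/\rho)f_1$ on the line $x=\xi$. Since $|\cos\alpha|\ge c$ on the support of $b^\pm_\xi$, we have $\|b_\xi^\pm\|_2\le CN(\xi)$ and $\|\de_\alpha b_\xi^\pm\|_2\le C\rho N(\xi)$. Hence $[b_\xi^\pm]\le C\rho^{1/2}N(\xi)$. Moreover,
\[
\int N\,d\xi\le C\rho^{1/2}\|(1+|X|/\rho)^2f_1\|_2\le C\rho^{1/2}\|f\|_2 .
\]
The kernel is continuous across $x=\xi$, so the gradient may be taken under the integral. Lemma \ref{lem herg} and Minkowski's inequality complete the proof.
\end{proof}

We turn to the stratified medium. Fix $h_1\ge h$. For real $\tau$ let $\sigma_\pm=(k_\pm^2-\tau^2)^{1/2}\in[0,\infty)\cup i(0,\infty)$, and let $\sigma_*$ be the one that corresponds to $k_*$. Let $\phi_\pm(x,\tau)$ solve $\phi''+V\phi=\tau^2\phi$, with $\phi_\pm=e^{i\sigma_\pm(\pm x-h_1)}$ for $\pm x\ge h_1$. The kernel of $(L-\tau^2+i0)^{-1}$ is
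\[
g(x,\xi;\tau)=\frac{\phi_-(\min\{x,\xi\})\,\phi_+(\max\{x,\xi\})}{W},\qquad W=\phi_-\phi_+'-\phi_-'\phi_+ .
\]
It does not depend on $h_1$. Fix $I=[-k',k']$, where $k'>k_*$ is smaller than every $\beta_l$.

\begin{lemma}\label{lem wron}
The function $\sigma_*/W$ is bounded and has bounded variation on $I$.
\end{lemma}

\begin{proof}
Suppose that $k_*=k_+$. We have $W=i\sigma_+\phi_-(h_1)-\phi_-'(h_1)$ and $\Im(\bar\phi_-\phi_-')=-\Re\sigma_-\le0$. For $|\tau|<k_+$ it follows that
\[
|W|^2\ge\sigma_+^2|\phi_-(h_1)|^2+|\phi_-'(h_1)|^2\ge c\sigma_+^2,
\]
because the Cauchy data of $\phi_-$ are continuous in $\tau$ and never vanish. For $k_+<|\tau|\le k'$ we have $W\ne0$, since $\tau^2$ is not an eigenvalue. Now $W$ is an entire function of $(\tau^2,\sigma_+,\sigma_-)$. Near any point of $I$, the quotient $\sigma_+/W$ is therefore meromorphic in one of the local parameters $\tau,\sigma_+,\sigma_-$, and by the preceding bounds it has no pole. Each of these parameters has bounded variation.
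\end{proof}

For compactly supported $f\in L^2$ we set $\GG f=\GG_0f+\sum_le_l(x)a_l(z)$, where
\begin{gather}
\widehat{\GG_0f}(x,\tau)=\int\Big[g(x,\xi;\tau)-\sum_l\frac{e_l(x)e_l(\xi)}{\beta_l^2-\tau^2}\Big]\hat f(\xi,\tau)\,d\xi,\label{G0}\\
a_l(z)=\frac1{2i\beta_l}\iint e^{i\beta_l|z-\zeta|}e_l(\xi)f(\xi,\zeta)\,d\xi\,d\zeta .\label{al}
\end{gather}
This is the outgoing Green's operator \cite{Wi}, and its kernel is the symmetric function $G$ of (H2). We have $P\GG f=f$. Since $\int e_l(x)g\,dx=e_l(\xi)/(\beta_l^2-\tau^2)$, the radiating component of $\GG f$ is $\GG_0f$.

Let $T_R(w)$ and $\DD_R(w)$ be the norms in $L^2(\de\Omega_R)$ of $|w|+|\nabla w|$ and of $\de_\nu w-iknw$, respectively. The next lemma is our main estimate.

\begin{lemma}\label{lem main}
Let $\rho,R\ge1$, let $f$ be supported in $B_\rho$ with $\|f\|_2\le1$, and put $w=\GG_0f$. Then:
\begin{enumerate}[(i)]
\item $\|w\|_\infty+\|w\|_{\BB^*}\le C\rho^{1/2}$ and $T_R(w)\le C\Theta(\rho,R)$;
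\item $\DD_R(w)\to0$ as $R\to\infty$, and $w(x,z)\to0$ as $|z|\to\infty$ for $|x|<h$;
\item if $f=0$ for $|x|>x_0$, then $T_R(w)\le C(x_0)\rho^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $h_1=h$ for (i) and (ii), and $h_1=\max\{h,x_0\}$ for (iii). We work separately in the regions $|x|<h_1$ and $\pm x>h_1$.

\emph{Step 1: negligible terms.} We call a function $v$ on one of these regions negligible in two cases. In the first, $v$ is the restriction of a function whose $H^2(\RR^2)$ norm is at most $C$. In the second, $|v|+|\nabla v|$ tends to zero as $|z|\to\infty$ for each $x$ and is bounded by $\Lambda(|x|)$, where $\Lambda$ is nonincreasing and $\Lambda(0)+\|\Lambda\|_2\le C\rho^{1/2}$.

A negligible function satisfies $\|v\|_\infty+\|v\|_{\BB^*}+T_R(v)\le C\rho^{1/2}$ and $T_R(v)\to0$, and it tends to zero as $|z|\to\infty$. In the first case this follows from the Sobolev and trace inequalities. In the second, $d\ell\le2\,dx$ on the part of $\de\Omega_R$ where $|[x]_h|\le R/2$, and dominated convergence applies there. The rest of the curve contributes at most $CR\Lambda(R/2)^2\le C\int_{R/4}^{R/2}\Lambda^2$ to $T_R(v)^2$.

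Since $L\le k_*^2$ on the orthogonal complement of the $e_l$, the part of \eqref{G0} with $\tau\notin I$ is negligible of the first kind. So is the finite sum in \eqref{G0} for $\tau\in I$. It remains to study the function $v$ given by $\hat v=\one_I\int g\hat f\,d\xi$.

\emph{Step 2: the amplitudes.} Put
\[
F_\pm=\int_{\pm\xi>h_1}e^{i\sigma_\pm(\pm\xi-h_1)}\hat f(\xi,\tau)\,d\xi,\qquad
F_0=\int_{-h_1}^{h_1}\phi_-(\xi,\tau)\hat f(\xi,\tau)\,d\xi .
\]
We have $|\hat f(\xi,\tau)|\le\int|f(\xi,\zeta)|d\zeta$, and the right-hand side has norm at most $C\rho^{1/2}$ in $L^2(d\xi)$. Hence, on $I$,
\begin{equation}\label{F1}
|F_0|\le C\rho^{1/2},\qquad |F_\pm|^2\,\Im\sigma_\pm\le C\rho,\qquad
\int_I|F_\pm|^2\frac{d\tau}{|\sigma_\pm|}\le C\rho .
\end{equation}
In the last bound, the range $|\tau|<k_\pm$ is covered by the restriction theorem, since $d\tau/\sigma_\pm$ is the angular measure. In the range $|\tau|>k_\pm$ we use $s=|\sigma_\pm|$ as a variable. Then $|d\tau|/s=ds/|\tau|$, and the Laplace transform is bounded on $L^2(0,\infty)$.

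If $k_\pm<k_*$, the second bound in \eqref{F1} applies near $|\tau|=k_*$. Thus each $F\in\{F_+,F_0,F_-\}$ satisfies
\begin{equation}\label{F2}
\int_I|F|^2\frac{d\tau}{|\sigma_*|}\le C\rho,\qquad\int_I|F|\frac{d\tau}{|\sigma_*|}\le C\rho^{1/2}.
\end{equation}
We also have
\begin{equation}\label{F3}
\sup_I|F|^2+\int_I|F|\,|\de_\tau F|\,d\tau\le C\rho^2 .
\end{equation}
Indeed, $|F|\le C\|f\|_1\le C\rho$. The function $\sigma_\pm\de_\tau F_\pm$ is a combination, with bounded coefficients, of the amplitudes $F_\pm$ of $(\pm\xi-h_1)f$ and $\zeta f$, to which \eqref{F1} applies. Finally, $|\de_\tau F_0|\le C\rho^{3/2}/|\sigma_-|$.

\emph{Step 3: the core.} For $|x|<h_1$, Lemma \ref{lem wron} gives
\[
|\hat v|+|\de_x\hat v|\le C(|F_+|+|F_-|+\rho^{1/2})/|\sigma_*| .
\]
By \eqref{F2} and the Riemann--Lebesgue lemma, $v$ is negligible there.

\emph{Step 4: the half-planes.} By symmetry we consider only $x>h_1$, and we take $\kappa=k_+$. Expanding $\phi_-$ in exponentials, we obtain for $\tau\in I$
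\begin{gather}
\hat v=\int_{h_1}^\infty\frac{e^{i\sigma_+|x-\xi|}}{2i\sigma_+}\hat f(\xi,\tau)\,d\xi+\frac{e^{i\sigma_+(x-h_1)}}{2i\sigma_+}A(\tau),\label{half}\\
A=-F_++\frac{2i\sigma_+}{W}\big(\phi_-(h_1)F_++F_0+F_-\big).\notag
\end{gather}
Up to a negligible function, the first term of \eqref{half} is the transform of $\Phi*(f\one_{x>h_1})$. In this region $\de\Omega_R$ lies on a circle centred at $(h,0)$. So this term satisfies (i) by Lemma \ref{lem free}, the classical $\BB^*$ bound and $\|\Phi\|_{L^2(B_\rho(X))}\le C\rho^{1/2}$. It satisfies (ii) by the classical Sommerfeld condition, and it vanishes in case (iii).

Let $I_+=I$ if $k_+=k_*$, and $I_+=\{2|\tau|\le k_++k_*\}$ otherwise. Then $|\sigma_+|\le C|\sigma_*|$ on $I_+$, and $\Im\sigma_+\ge c$ on $I\setminus I_+$. By Lemma \ref{lem wron}, \eqref{F1} and \eqref{F2},
\begin{equation}\label{A}
\int_{I_+}|A|^2\frac{d\tau}{|\sigma_+|}\le C\rho,\qquad\int_{I\setminus I_+}|A|\,d\tau\le C\rho^{1/2}.
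\end{equation}
Consequently, the range $|\tau|>k_+$ in the second term of \eqref{half} is negligible, with
\[
\Lambda(x)=C\int_{k_+<|\tau|<k'}e^{-|\sigma_+|(x-h_1)_+}|A|\frac{d\tau}{|\sigma_+|};
\]
here we use the Laplace transform once more. The range $|\tau|<k_+$ gives $\HH b(x-h,z)$, where
\[
b(\alpha)=\frac1{4\pi i}\,e^{-ik_+(h_1-h)\cos\alpha}A(k_+\sin\alpha)\one_{\cos\alpha>0}.
\]

\emph{Step 5: regularity of $b$.} By \eqref{A}, $\|b\|_2\le C\rho^{1/2}$. We claim that $[b]\le C\rho$. By Lemma \ref{lem wron}, $b$ is a sum of three terms $y=q(\alpha)F(k_+\sin\alpha)$, where $q$ is a fixed function of bounded variation that vanishes for $\cos\alpha<0$. Variation is invariant under monotone changes of variable, so by \eqref{F3} the total variation of $y|y|$ is at most $C\rho^2$. Complex numbers satisfy $|y_1-y_2|^2\le2\big|y_1|y_1|-y_2|y_2|\big|$. Therefore
\[
\|y(\cdot+t)-y\|_2^2\le2|t|\operatorname{Var}(y|y|)\le C\rho^2|t|,
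\]
which proves the claim. Lemma \ref{lem herg} now gives (i) and (ii).

In case (iii) we have $F_\pm=0$, and $\|F_0\|_{L^2(I)}\le C$ by Plancherel's theorem. We use this where $\sigma_+>\rho^{-1/2}$, and we use $|F_0|\le C\rho^{1/2}$ elsewhere. This gives $\|b\|_2^2\le C\rho^{1/2}$. Hence $\|b\|_2^{2/3}[b]^{1/3}\le C\rho^{1/2}$, and (iii) follows from Lemma \ref{lem herg}.
\end{proof}

\begin{lemma}\label{lem G}
The operator $\GG$ extends continuously to $\BB$, with $P\GG f=f$ and
\[
\|\GG f\|_\infty+\sum_{|\alpha|\le2}\|\de^\alpha\GG f\|_{\BB^*}\le C\|f\|_\BB .
\]
Moreover, $\GG f$ satisfies \eqref{avg}, $\GG_0f(x,z)\to0$ as $|z|\to\infty$ for $|x|<h$, and
\begin{equation}\label{tail}
\pm a_l'(\pm R)-i\beta_la_l(\pm R)=-\iint_{\pm\zeta>R}e^{i\beta_l(|\zeta|-R)}e_l(\xi)f(\xi,\zeta)\,d\xi\,d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
For the estimate we apply Lemma \ref{lem main}(i) to each $f\one_{K_j}$, and we use \eqref{al}, \eqref{slice} and \eqref{ell}. Formula \eqref{tail} follows from \eqref{al}, and by \eqref{slice} its right-hand side tends to zero. The assertions on the radiating component hold for compactly supported $f$ by Lemma \ref{lem main}(ii). They extend to $\BB$ by density, since $\frac1R\int_1^R\DD_s(w)^2ds\le C(\|w\|^2_{\BB^*}+\|\nabla w\|_{\BB^*}^2)$.
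\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{sec uniq}
In this section $u$ is a bounded solution of $(P+p)u=0$. We write $\de_d=\nabla d\cdot\nabla$. We use unique continuation in the following form: if $u\in H^2_{loc}(\RR^2)$ vanishes on a nonempty open set and $|\Delta u|\le q|u|$ with $q\in L^2_{loc}$, then $u=0$. This follows from \cite{JK} by adding a dummy variable.

\begin{lemma}\label{lem flux}
Suppose that $\|p\|_{L^1(B_1(X))}\to0$ as $|X|\to\infty$ and that $u$ satisfies \eqref{avg}. Then, for some $C>0$,
\[
\frac1R\int_{\Omega_R}|u|^2\le o(1)-\frac CR\int_1^R\int_{\Omega_s}\Im p\,|u|^2\,dX\,ds .
\]
In particular, $u\in\BB_0^*$ if $\Im p\ge0$.
\end{lemma}

\begin{proof}
We first show that $n$ may be replaced by $n_+$ on $|x|<h$ in \eqref{avg}. This is needed only if $n$ is not bounded below by a positive constant, so suppose that $n$ is not constant. Let $\Sigma_j=(-h-1,h+1)\times(j,j+1)$. Consider a sequence $j\to\pm\infty$ along which $\|(\de_d-ikn)u_0\|_{L^2(\Sigma_j)}\to0$. The translates of $u_0|_{\Sigma_j}$ are precompact in $H^1(\Sigma_0)$, and any limit $U$ satisfies $PU=0$ and $\pm U_z=iknU$. Thus $U_{xx}=0$. The function $\pm U_z-ik_+U$ is affine in $x$ and vanishes for $x>h$, so it vanishes everywhere. Hence $(n-n_+)U=0$, and $U=0$. Since $u_0$ is bounded, \eqref{avg} now implies that $\|u_0\|^2_{L^2(\Sigma_j)}\to0$ in Ces\`aro mean. This justifies the replacement.

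Let $J=\Im(\bar u\nabla u-\bar u_0\nabla u_0)$. On unit discs, the $L^2$ norms of $J$ and $\operatorname{div}J$ are $O(e^{-c|x|})$. The section of $\{|z|<R\}\setminus\Omega_R$ at abscissa $x$ has measure at most $2x^2/R$. So the fluxes of $J$ through $\de\Omega_R$ and through the lines $z=\pm R$ differ by $o(1)$. On these lines the components of $u$ are orthogonal. Green's formula therefore gives
\begin{align*}
-\int_{\Omega_R}\Im p\,|u|^2&=\Im\int_{\de\Omega_R}\bar u_0\de_\nu u_0\,d\ell+\sum_{l,\pm}\pm\Im(\bar a_la_l')(\pm R)+o(1)\\
&\ge c\int_{\de\Omega_R}|u_0|^2d\ell+c\sum_{l,\pm}|a_l(\pm R)|^2-C\EE_0(R)+o(1),
\end{align*}
where $\EE_0$ is formed with the modified index. We integrate in $R$ and use the coarea formula.
\end{proof}

Suppose now that $u\in\BB^*_0$. Let $\vartheta\in C_c^\infty(\RR^2)$ equal $1$ near the origin, with $0\le\vartheta\le1$. By \eqref{ell} we have $\nabla u\in\BB_0^*$, so $u^R=\vartheta(X/R)u$ satisfies
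\begin{equation}\label{cut}
\|Pu^R+pu^R\|_\BB\to0 .
\end{equation}
This allows us to transfer estimates from compactly supported functions to $u$. Let $w\in H^2$ have compact support, let $\psi=Pw$, $\ep>0$ and $\chi\in C_c^\infty(-k_0,k_0)$. For either sign,
\begin{align}
\|\one_{(\ep,\infty)}(L)w(\cdot,z)\|_2&\le C\int_{\pm(\zeta-z)>0}\|\psi(\cdot,\zeta)\|_{H^{-1}}\,d\zeta,\label{volz}\\
\|\chi(D_z)w(x,\cdot)\|_2&\le C\int_{\pm(\xi-x)>0}\|\psi(\xi,\cdot)\|_2\,d\xi .\label{volx}
\end{align}
Both follow from Duhamel's formula. In the first the kernel is $L^{-1/2}\sin((\zeta-z)L^{1/2})$. In the second it is the propagator of $y''+(V-\tau^2)y=0$, which is uniformly bounded for $\tau\in\operatorname{supp}\chi$ because the solutions are trigonometric outside the core.

\begin{lemma}\label{lem strip}
If $p\in L^1$ satisfies (H1) and $u\in\BB_0^*$, then $u=0$.
\end{lemma}

\begin{proof}
Outside the strip, $\hat u(x,\cdot)$ will vanish near $\tau=0$. For compact defects one concludes by analyticity (see \cite{We}, \cite{Ha}). Here we prove quasi-analyticity. The idea that estimates for non-quasi-analytic weights can force a quasi-analytic bound goes back to Rudin \cite{Ru}.

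\emph{Step 1: cutoffs.} Let $s=k_0/8$ and $0<\eta\le\min\{1,s/(4e)\}$. For an integer $N\ge3$ put
\[
F(z)=\min\{N,\ \eta z_+/\log N\}.
\]
Note that $F(z)-F(\zeta)\le F(|z-\zeta|)\le\eta|z-\zeta|$. As in \cite[\S1.3]{Ho}, let $\mu$ be the convolution of a fixed smooth even probability density on $[-s/2,s/2]$ with the uniform densities on $[-t_j,t_j]$, where $t_j=e\eta/(j\log N)$ and $1\le j\le N$. Then $\operatorname{supp}\mu\subset[-s,s]$. Set $\chi_m=\one_{[-3ms,3ms]}*\mu$ for $m=1,2,3$. Thus $\chi_1\chi_2=\chi_1$, $\chi_2\chi_3=\chi_2$, and $\operatorname{supp}\chi_2\subset(-k_0,k_0)$.

For complex $z$ we have $|\sin(tz)/(tz)|\le e^{t|\Im z|}\min\{1,|tz|^{-1}\}$, and $t_j|z|\ge e$ for at least $F(|z|)-1$ indices $j$. By Cauchy's estimates, the convolution kernels $\check\chi_m$ and their second derivatives are therefore bounded by $C(1+|z|)^{-4}e^{-F(|z|)}$.

Let $T$ be convolution with $-\int_{|z|}^\infty(t-|z|)\check\chi_1(t)\,dt$, so that $T\de_z^2=1-\chi_1(D_z)$. The operators $T$, $\chi_2(D_z)$ and $\de_z^2\chi_3(D_z)$ are bounded on $e^{-F}L^1$, on $e^{-F}L^\infty$, and from the first space to the second. Their norms are at most a constant $C_0$ that does not depend on $N$ or $\eta$. We fix $\ep=1/(2C_0)$, and then $\eta\le\sqrt\ep$. No constant below depends on $N$.

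\emph{Step 2: a weighted estimate.} Write $\|w\|_F=\sup_ze^{F(z)}\|w(\cdot,z)\|_2$. We claim that, for compactly supported $w\in H^2$,
\begin{equation}\label{weighted}
\|(1-\chi_2(D_z))w\|_F\le C\Gamma,\qquad\Gamma=\int e^{F(z)}\|Pw(\cdot,z)\|_{H^{-1}}dz .
\end{equation}
We split $w$ according to the spectrum of $L$. Where $L>\ep$, we use \eqref{volz} with $\zeta>z$, since $F$ is nondecreasing. Where $L<-\ep$, we invert $\de_z^2+L$ with the kernel $-\frac12|L|^{-1/2}e^{-|z-\zeta||L|^{1/2}}$ and use $\eta\le\sqrt\ep$. The remaining part $v=(1-\chi_2(D_z))\one_{[-\ep,\ep]}(L)w$ satisfies $\chi_1(D_z)v=0$. Hence $v=T(Pv-Lv)$, and $\|v\|_F\le C\Gamma+\frac12\|v\|_F$. This proves \eqref{weighted}.

Since $F$ is bounded and $L^1(\RR)\subset H^{-1}(\RR)$, \eqref{cut} and Fatou's lemma give
\[
\|(1-\chi_2(D_z))u\|_F\le C\int e^F|pu|\,dX.
\]
Next let $v=\chi_2(D_z)u$. By \eqref{volx} and \eqref{cut},
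\begin{equation}\label{gap}
v=0\quad\text{for }|x|>x_0 .
\end{equation}
Moreover, $v_{xx}=-Vv-\de_z^2\chi_3(D_z)v-\chi_2(D_z)(pu)$. Gronwall's lemma in $x$, applied to $\sup_ze^F|v(x,z)|$, gives $\|v\|_F\le C\int e^F|pu|\,dX$. We add the two bounds and use \eqref{ell} to obtain
\[
\sup_{\RR^2}e^F|u|\le C_1\int e^F|p||u|\,dX .
\]

\emph{Step 3: conclusion.} Choose $Z>0$ with $C_1\int_{z>Z}|p|\le\frac12$. Since $F\le Z$ for $z\le Z$, we get $|u|\le Ce^{-F}$ for every $N$. We take $N=\lceil z\rceil$ for large $z$, and repeat the argument with $z$ replaced by $-z$. This gives
\[
|u(x,z)|\le Ce^{-c|z|/\log(2+|z|)} .
\]
Hence $|\de_\tau^j\hat u(x,\tau)|\le C^{j+1}(j\log(2+j))^j$ for $j\ge1$. Since $\sum1/(j\log(2+j))=\infty$, the Denjoy--Carleman theorem \cite[\S1.3]{Ho} says that such a function vanishes identically if it vanishes on an interval. By \eqref{gap}, $u=0$ for $|x|>x_0$. Unique continuation gives $u=0$.
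\end{proof}

\begin{lemma}\label{lem rellich}
If $p$ is short range and $u\in\BB_0^*$, then $u=0$.
\end{lemma}

\begin{proof}
We follow the scheme of \cite[Ch.~14]{Ho} and \cite{FH}, with a multiplier that does not differentiate $n$.

\emph{Step 1: $u\in H^2$.} For $R\ge1$ put $\|\psi\|_{(R)}=\sum_j\min\{2^j,R\}^{1/2}2^{j/2}\|\psi\|_{L^2(K_j)}$. We claim that compactly supported $w\in H^2$ satisfy
\begin{equation}\label{apriori}
\|w\|_{L^2(B_R)}\le C\|Pw\|_{(R)} .
\end{equation}
Take $\Pi=\one_{(k_0^2/16,\infty)}(L)$ and $\chi\in C_c^\infty(-k_0,k_0)$ with $\chi=1$ for $|\tau|\le k_0/2$. Write
\[
w=\chi(D_z)w+(1-\chi(D_z))\Pi w+(1-\chi(D_z))(1-\Pi)w .
\]
By \eqref{volx} and \eqref{slice}, the first term has $L^2$ norm at most $C\|Pw\|_{(R)}$ on $\{|x|<R\}$. By \eqref{volz}, the same bound holds for $\Pi w$ on every strip $\{|z-t|<R\}$. It therefore holds for the second term, because $\chi(D_z)$ has an integrable kernel. By the spectral theorem, the third term has $L^2$ norm at most $C\|Pw\|_2$. This proves \eqref{apriori}.

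Let $\psi=pu$. By \eqref{prod} and \eqref{ell}, $\|\psi\|_{L^2(K_j)}\le C2^{-j}\pi_j\|u\|_{L^2(B_{2^{j+2}})}$. So $\psi\in\BB$, and by \eqref{cut} the estimate \eqref{apriori} holds for $u$. Since $\|\psi\|_{(t)}\le\max\{1,t/R\}^{1/2}\|\psi\|_{(R)}$, the $j$-th term of the series $\|\psi\|_{(R)}$ is at most $C\pi_j\|\psi\|_{(R)}$. We absorb the tail of the series and find that $\|\psi\|_{(R)}$ is bounded in $R$. Thus $u\in L^2$, and $u\in H^2$ by \eqref{ell}.

\emph{Step 2: $e^{\alpha d}u\in L^2$ for every $\alpha>0$.} Note that $d\nabla d=([x]_h,z)$ and $([x]_hV)'=V\one_{|x|>h}$. Also $\Delta d=\one_{|x|>h}/d$ where $d>0$. Integration by parts gives
\begin{equation}\label{virial}
\mathcal Q:=\int_{|x|>h}(|\nabla w|^2+V|w|^2)+2\int_{|x|<h}|w_z|^2=-\Re\int Pw\,(2d\,\de_d\bar w+\bar w)
\end{equation}
for compactly supported $w\in H^2$. Cutting off with $\vartheta(X/R)$ extends this to all $w\in H^2$ with $|X|Pw\in L^2$.

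Let $\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\ep<1$ and $N\ge2$ put
\[
\phi(t)=\alpha\,\eta(\ep\log t)\,[1-\eta(\ep\log t-N)],\qquad w=u\exp\int_0^d\phi(t)\,dt .
\]
Then $w\in H^2$ and $t|\phi'|+\phi/t\le C\ep$. In this step, constants may depend on $\alpha$ but not on $\ep$ or $N$. With $\phi=\phi(d)$,
\begin{equation}\label{conj}
Pw=-pw+2\phi\,\de_dw-\phi^2w+(\phi'+\phi\Delta d)w .
\end{equation}
We insert this in \eqref{virial}. The term $-\phi^2w$ contributes
\[
-\int(\phi^2\one_{|x|>h}+2d\phi\phi')|w|^2\le C\ep\|w\|_2^2.
\]
The second and fourth terms together contribute at most
\[
\int\big(-4\phi d|\de_dw|^2+4\phi|w||\de_dw|\big)+C\ep\|w\|_{H^1}^2\le C\ep\|w\|_{H^1}^2 .
\]
With $\tilde p=(1+|X|)p$, we obtain
\begin{equation}\label{Qup}
\mathcal Q\le C\|\tilde pw\|_2\|w\|_{H^1}+C\ep\|w\|_{H^1}^2 .
\end{equation}

To control the core, let $E(x)=\int(|w_x|^2+|w|^2-|w_z|^2)\,dz$. By \eqref{conj},
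\[
E'=2\Re\int(\Delta w+w)\bar w_x\,dz\ge-CE-C\int(|w_z|^2+|pw|^2)\,dz .
\]
We integrate this inequality from $x\in(-h,h)$ to $x'\in(h,h+1)$ and average in $x'$. This gives $E(x)\le C(\mathcal Q+\|pw\|_2^2)$ for $|x|<h$. Hence $\|w\|_{H^1}^2\le C(\mathcal Q+\|pw\|_2^2)$, and by \eqref{conj} the same bound holds for $\|w\|_{H^2}^2$. For small $\ep$, \eqref{Qup} yields $\|w\|_{H^2}\le C\|\tilde pw\|_2$.

Since $\tilde p^*(R)\to0$, \eqref{prod} lets us absorb the part of the right-hand side outside a fixed disc. Inside that disc $|w|\le C|u|$. So $\|w\|_{H^2}$ is bounded as $N\to\infty$, and Fatou's lemma proves the assertion.

\emph{Step 3: $u=0$.} Now constants do not depend on $\alpha\ge1$. Let $w=e^{\alpha z}u$, $\psi=pw$, $\Sigma_j=\RR\times(j,j+1)$ and $\Gamma=\sum_{j\in\mathbb Z}\|\psi\|_{L^2(\Sigma_j)}$. By Step 2 and \eqref{ell}, $w\in H^2$ and $\Gamma<\infty$. We have $((\de_z-\alpha)^2+L)w=-\psi$.

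At a point $\lambda$ of the spectrum of $L$, this operator factors as $(\de_z-\alpha-s)(\de_z-\alpha+s)$, where $s^2=-\lambda$ and $\Re s\ge0$. On functions that vanish at $\pm\infty$, inverting the first factor costs at most $1/\alpha$ on $L^1$. Inverting the second costs at most $1$ from $L^1$ to $L^\infty$. By the spectral theorem and Minkowski's inequality,
\begin{equation}\label{lin}
\sup_z\|w(\cdot,z)\|_2\le\Gamma/\alpha .
\end{equation}
The interior estimate for $u$ on discs of radius $1/\alpha$ gives
\[
|w(X)|\le C\alpha\|w\|_{L^2(B_1(X))}+C\|\psi\|_{L^2(B_1(X))}.
\]
Therefore $\|\psi\|_{L^2(\Sigma_j)}\le Cp^*(j)\Gamma$ for $j\ge0$. Choose an integer $Z$ with $C\sum_{j\ge Z}p^*(j)\le\frac12$. Then $\Gamma\le2\sum_{j<Z}\|\psi\|_{L^2(\Sigma_j)}\le Ce^{\alpha Z}$. Letting $\alpha\to\infty$ in \eqref{lin}, we find that $u=0$ for $z>Z$. Unique continuation gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
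Let $u$ be the difference of two solutions. Cases (a) and (b) follow from Lemmas \ref{lem flux}, \ref{lem strip} and \ref{lem rellich}.

In case (c), put $m(R)=\sup_{1\le s\le R}s^{-1}\int_{\Omega_s}|u|^2$. Let $1\le s\le R$ and $t=\min\{2^j,s\}$. By \eqref{prod}, \eqref{ell} and the boundedness of $u$,
\[
\int_{K_j\cap\Omega_s}|p||u|^2\le C2^{-j}\pi_j\int_{\Omega_{t+3}}|u|^2\le C\pi_j(m(R)+1).
\]
Lemma \ref{lem flux} gives $m(R)\le C_J+C(m(R)+1)\sum_{j>J}\pi_j$ for every $J$. Hence $u\in\BB^*$ and $pu\in\BB$. By Lemma \ref{lem G} and case (b) with $p=0$, we have $u=-\GG(pu)$. Now (H2) and the symmetry of $G$ give $\|u\|_\infty=0$.
\end{proof}

\begin{remark}\label{rem finite}
If $M\ge1$, (H1) holds and the supremum in (H2) is finite, then $p\in L^1$. Indeed, let $q(z)\ge0$ be a nonzero bump function with small support. By \eqref{G0} and \eqref{al}, $|\GG(e_1q)|\ge ce_1(x)$. Hence
\[
c\int e_1|p|\le\|e_1q\|_1\sup_Y\int|G(X,Y)p(X)|\,dX.
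\]
\end{remark}

\section{Proof of Theorem \ref{teo2}}\label{sec exist}
We first treat the unperturbed equation.

\begin{lemma}\label{lem rad}
Let $\vp\in\BB$, and suppose that $\vp^\sharp(R)=o(R^{-7/6})$ or that $\vp$ satisfies (H1). Then $\GG\vp$ satisfies $(R_0)$. If, in addition, $\gamma>0$ and $\vp^\sharp(R)=o(R^{-1-\gamma/2})$, then $\GG\vp$ satisfies $(R_\gamma)$.
\end{lemma}

\begin{proof}
Let $\vp_j=\vp\one_{K_j}$. We apply Lemma \ref{lem main}(ii) for $j\le J$ and Lemma \ref{lem main}(i) for $j>J$. The sum $\sum_j\min\{(R/2^j)^{1/6},(2^j/R)^{1/3}\}$ is bounded uniformly in $R$, so
\[
\limsup_{R\to\infty}\DD_R(\GG_0\vp)\le C\sum_{j>J}2^{j/2}\|\vp_j\|_2+C\sup_{j>J}2^{2j/3}\|\vp_j\|_2 .
\]
If $\vp^\sharp=o(R^{-7/6})$, both terms tend to zero as $J\to\infty$. Under (H1) the second term is absent, by Lemma \ref{lem main}(iii).

By \eqref{slice}, the quantities in \eqref{tail} are at most $C\sum_{2^j>R}2^{j/2}\|\vp_j\|_2$. This is $o(1)$, and under the additional assumption it is $o(R^{-\gamma/2})$. We conclude by \eqref{guid}.
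\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
By \eqref{prod} and Lemma \ref{lem G},
\[
2^{j/2}\|p\GG\vp\|_{L^2(K_j)}\le C\pi_j\|\vp\|_\BB .
\]
Each operator $\one_{K_j}p\GG$ is compact on $\BB$, because the embedding of $H^2$ in $L^\infty$ is compact on discs. Hence $p\GG$ is compact on $\BB$.

If $\vp+p\GG\vp=0$, then $\GG\vp$ is a bounded solution of the homogeneous equation satisfying \eqref{avg}. By Theorem \ref{teo1} it vanishes, and so does $\vp=P\GG\vp$. By the Fredholm alternative there is $\vp\in\BB$ with $\vp+p\GG\vp=f$. Then
\begin{equation}\label{LS}
u=\GG\vp=\GG(f-pu)
\end{equation}
is a bounded solution of \eqref{helm} satisfying \eqref{avg}, and by Theorem \ref{teo1} it is the only one.

By \eqref{prod} and Lemma \ref{lem G}, $\vp^\sharp(R)\le f^\sharp(R)+Cp^*(R)$ for $R\ge1$. Moreover, $\vp$ satisfies (H1) if $f$ and $p$ do. Lemma \ref{lem rad} completes the proof.
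\end{proof}

\begin{remark}
The sign condition and (H2) were used only to prove injectivity. Theorem \ref{teo2} therefore holds for every complex short-range $p$ for which uniqueness holds under \eqref{avg}.
\end{remark}

\section{Proof of Theorem \ref{teo3}}\label{sec sharp}
We begin with a wave whose caustic lies on $\de\Omega_R$. Let $\kappa=k_+$ and $X'=X-(h,0)$.

\begin{lemma}\label{lem caustic}
For large $R$ there is a smooth function $\psi_R$, supported in $|X'-(R,0)|\le R/2$, such that $|\psi_R|\le CR^{-5/3}$ and $\DD_R(\GG_0\psi_R)\ge2c_0$. Here $C$ and $c_0>0$ do not depend on $R$.
\end{lemma}

\begin{proof}
Let $b\ne0$ be smooth and supported in $|\alpha-\pi/2|<1/10$. Put $v_R=\HH(e^{i\kappa R\alpha}b)(X')$. With $Y=X'/R$, the phase is $\kappa R(Y\cdot\omega(\alpha)+\alpha)$. Its first two derivatives in $\alpha$ vanish together only if $Y=\omega(\alpha-\pi/2)$.

Let $\chi$ be smooth, supported in $B_{1/2}((1,0))$ and equal to $1$ on $B_{1/4}((1,0))$. For $Y\in\operatorname{supp}\nabla\chi$ there is no degenerate critical point, so van der Corput's lemma gives $|v_R|+|\nabla v_R|\le CR^{-1/2}$. Set
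\[
w_R=R^{-1/6}\chi(X'/R)v_R,\qquad\psi_R=Pw_R .
\]
Then $|\psi_R|\le CR^{-5/3}$.

On the arc $X'=R\omega(\theta)$, $|\theta|\le1/10$, we have
\[
|v_R|=\Big|\int e^{i\kappa R(s-\sin s)}b(\theta+\tfrac\pi2+s)\,ds\Big|=c\,|b(\theta+\tfrac\pi2)|R^{-1/3}+O(R^{-2/3}),
\]
with $c>0$. The integral for $\de_\nu v_R$ has the extra factor $-i\kappa\sin s$, so it is $O(R^{-2/3})$. Hence $\DD_R(w_R)$ is bounded below by a positive constant. By Theorem \ref{teo1}, $\GG\psi_R=w_R$. Its guided components are exponentially small in $R$, because $x\ge R/2$ on its support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
In (a) and (b) we take $p=\ep q$, where $q$ is real and short range and $\ep>0$ is small. A bounded solution satisfying $(R_\gamma)$ must be the solution \eqref{LS}, so it suffices to show that this solution violates the condition. By the Neumann series,
\begin{equation}\label{neumann}
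\|\vp-f\|_\BB+\|u-\GG f\|_{\BB^*}\le C\ep .
\end{equation}
Throughout, $\eta(x)$ is a real smooth function equal to $0$ for $x\le h+1$ and to $1$ for $x\ge h+2$.

\smallskip
(a) Let $R_j=2^{j^2}R_0$, with $R_0$ large. Suppose that the functions $\vp_i$ are supported in $B_{2R_i}$ and satisfy $\|\vp_i\|_2\le CR_i^{-2/3}$. Then
\begin{equation}\label{lac}
\DD_{R_j}\Big(\GG_0\sum_{i\ne j}\vp_i\Big)\to0\quad\text{as }j\to\infty .
\end{equation}
Indeed, by Lemma \ref{lem main} each term tends to zero, and the $i$-th term is at most $CR_i^{-1/6}+C\min\{R_i/R_j,R_j/R_i\}^{1/6}$. In particular, \eqref{lac} and Lemma \ref{lem caustic} show that $f=\sum\psi_{R_j}$ is the required example for $p=0$.

Now let $b^\circ\in C_c^\infty(-\pi/2,\pi/2)$ equal $1$ on $[-\pi/4,\pi/4]$. Put $u^\circ=\eta(x)\HH b^\circ(X')$ and $f=Pu^\circ$. The function $\HH b^\circ$ and its derivatives decrease rapidly in a cone around the $z$-axis. Hence $f$ and the guided components of $u^\circ$ decrease rapidly. By Lemma \ref{lem herg}, $u^\circ$ satisfies $(R_0)$, so $u^\circ=\GG f$. By stationary phase, $|u^\circ|\ge cR^{-1/2}$ on $\operatorname{supp}\psi_R$ for large $R$.

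Thus $\psi_{R_j}/u^\circ=O(R_j^{-7/6})$. By Lemma \ref{lem caustic} and the triangle inequality, its real part or its imaginary part, which we call $q_j$, satisfies
\[
\DD_{R_j}(\GG_0(q_ju^\circ))\ge c_0 .
\]
Let $q=\sum q_j$, so that $q=O(|X|^{-7/6})$. By \eqref{neumann}, $\|q_j(u-u^\circ)\|_2\le C\ep R_j^{-2/3}$. Lemma \ref{lem main}(i) then gives $\DD_{R_j}(\GG_0(q_j(u-u^\circ)))\le C\ep$. We have $u_0=\GG_0f-\ep\GG_0\sum_iq_iu$, and \eqref{lac} applies to $\vp_i=q_iu$. Therefore
\[
\liminf_{j\to\infty}\DD_{R_j}(u_0)\ge\ep(c_0-C\ep)>0 .
\]

(b) Let $\Sigma=(-h,h)\times(1,\infty)$ and $q=z^{-1-\gamma/2}\cos(2\beta_1z)\one_\Sigma$. Choose a compactly supported $f$ with $\int e^{-i\beta_1z}e_1f\,dX\ne0$. By Lemma \ref{lem G} and \eqref{al},
\[
u=\sum_lc_le_l(x)e^{i\beta_lz}+o(1)\quad\text{in }L^2(-h,h)\text{ as }z\to+\infty,
\]
where $c_l=(2i\beta_l)^{-1}\int e^{-i\beta_lz}e_l\vp\,dX$. By \eqref{neumann}, $c_1\ne0$ for small $\ep$.

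For large $R$ we insert $\vp=-\ep qu$ in \eqref{tail}. The frequencies that occur are $\beta_1+\beta_l\pm2\beta_1$. Only the one with $l=1$ and the minus sign vanishes, and the others contribute $O(R^{-1-\gamma/2})$. Hence
\[
R^{\gamma/2}|a_1'(R)-i\beta_1a_1(R)|\to\frac{\ep|c_1|}{\gamma}\int_{-h}^he_1^2\,dx>0 .
\]
By \eqref{guid}, $(R_\gamma)$ fails. For $p=0$, formula \eqref{tail} gives the same conclusion with $f=z^{-1-\gamma/2}e^{-i\beta_1z}\one_\Sigma$.

\smallskip
(c) We use a construction of von Neumann--Wigner type \cite{NW}, modified so that $p$ stays in a strip. For the first assertion let $\lambda(z)=\ep\min\{m(|z|),(1+|z|)^{-1}\}$. This function is not integrable. Otherwise, being monotone in $|z|$, it would be $o(1/|z|)$ and would equal $\ep m(|z|)$ for large $|z|$. For the second assertion let $\lambda(z)=(1+\gamma)/(\ep^{-1}+|z|)$. In both cases put $y(z)=\exp(-\int_0^{|z|}\lambda)$. Then $|y'|=\lambda y$, $\lambda\le C\ep$, and
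\begin{equation}\label{temp}
\frac{\lambda(z+t)}{\lambda(z)}+\frac{y(z+t)}{y(z)}\le C(1+|t|)^C .
\end{equation}
Here and below, the constants do not depend on $\ep\le1$.

Write $\beta=\beta_1$, and choose $c_\pm$ with $c_\pm\phi_\pm(\cdot,\beta)=e_1$. Let $\phi=(1-\eta)c_-\phi_-+\eta c_+\phi_+$. For $\tau$ near $\beta$, the function $(L-\tau^2)\phi$ is smooth, is supported in $h+1\le x\le h+2$, and vanishes at $\tau=\beta$. Take $\chi\in C_c^\infty(\RR)$ with small support and $\chi(0)=1$. Define
\[
\mathcal K(x,t)=\frac1{2\pi}\int e^{ist}\chi(s)\phi(x,\beta+s)\,ds,\qquad
U=\Re\big[e^{i\beta z}(\mathcal K(x,\cdot)*y)(z)\big].
\]
The kernel $\mathcal K$ and its first derivatives decay exponentially in $x$ and rapidly in $t$, and $\int\mathcal K\,dt=e_1(x)$. Moreover, $PU=\Re[e^{i\beta z}\mathcal K_1(x,\cdot)*y']$, where $\mathcal K_1$ is a Schwartz function supported in the strip $S=\{h+1\le x\le h+2\}$.

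By \eqref{temp}, $|U|+|\nabla U|\le Ce^{-c|x|}y(z)$. Near $S$, every derivative of $U$ is $O(y)$, every derivative of $PU$ is $O(\lambda y)$, and
\[
U=e_1y\cos\beta z+O(\lambda y),\qquad U_z=-\beta e_1y\sin\beta z+O(\lambda y).
\]
Since $e_1>0$, we have $U^2+|\nabla U|^2\ge cy^2$ near $S$ when $\ep$ is small. Put
\[
q=\frac{PU}{2(U^2+|\nabla U|^2)}\ \text{ on }S,\qquad q=0\ \text{ elsewhere},\qquad u=U(1-qU).
\]
The function $q$ is smooth, and it is $O(\lambda/y)$ together with its derivatives. Hence $|qU|\le\frac12$ for small $\ep$, and $u\neq0$. A direct computation gives
\[
Pu=U\Xi,\qquad\Xi=2qU-2q\Delta U-4\nabla U\cdot\nabla q-U\,Pq=O(\lambda).
\]
Thus $(P+p)u=0$ with $p=-\Xi/(1-qU)$. This function is real and supported in $S$, and $|p|\le C\lambda(z)$. In the first case $|p|\le m(|X|)$ for small $\ep$, and in the second $p=O(|X|^{-1})$.

Finally, all components of $u$ and their gradients are $O(e^{-c|x|}y(z))$. Therefore $\EE_\gamma(R)\le CR^\gamma(y(R/2)^2+e^{-cR})$. In the first case $y\to0$, so $(R_0)$ holds. In the second $y=(1+\ep|z|)^{-1-\gamma}$, so $(R_\gamma)$ holds.
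\end{proof}

\begin{thebibliography}{EMQV}

\bibitem[AIIS]{AIIS} {\sc T.~Adachi, K.~Itakura, K.~Ito and E.~Skibsted}, \emph{New methods in spectral theory of $N$-body Schr\"odinger operators}, arXiv:1804.07874.

\bibitem[AH]{AH} {\sc S.~Agmon and L.~H\"ormander}, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math., 30 (1976), pp. 1--38.

\bibitem[ABFH]{ABFH} {\sc S.~Al Humaikani, A.-S.~Bonnet-Ben Dhia, S.~Fliss and C.~Hazard}, \emph{A Rellich-type theorem for the Helmholtz equation in a junction of stratified media}, arXiv:2504.17345.

\bibitem[BDHC]{BDHC} {\sc A.-S.~Bonnet-Ben Dhia, G.~Dakhia, C.~Hazard and L.~Chorfi}, \emph{Diffraction by a defect in an open waveguide: a mathematical analysis based on a modal radiation condition}, SIAM J. Appl. Math., 70 (2009), pp. 677--693.

\bibitem[BGT]{BGT} {\sc N.~Burq, P.~G\'erard and N.~Tzvetkov}, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J., 138 (2007), pp. 445--486.

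\bibitem[Ci]{Ci} {\sc G.~Ciraolo}, \emph{A radiation condition for the 2-D Helmholtz equation in stratified media}, arXiv:0909.1662.

\bibitem[CM]{CM} {\sc G.~Ciraolo and R.~Magnanini}, \emph{A radiation condition for uniqueness in a wave propagation problem for 2-D open waveguides}, Math. Methods Appl. Sci., 32 (2009), pp. 1183--1206.

\bibitem[DP]{DP} {\sc S.~De Bi\`evre and D.~W.~Pravica}, \emph{Spectral analysis for optical fibres and stratified fluids}, I, J. Funct. Anal., 98 (1991), pp. 404--436; II, Comm. Partial Differential Equations, 17 (1992), pp. 69--97.

\bibitem[EM]{EM} {\sc C.~L.~Epstein and R.~Mazzeo}, \emph{Solving the scattering problem for open wave-guide networks, III: radiation conditions and uniqueness}, arXiv:2401.04674.

\bibitem[EMQV]{EMQV} {\sc C.~L.~Epstein, R.~Mazzeo, S.~Quinn and A.~Vasy}, \emph{Radiation conditions and uniqueness theorems for open wave-guide networks}, arXiv:2610.20891.

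\bibitem[FH]{FH} {\sc R.~Froese and I.~Herbst}, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys., 87 (1982), pp. 429--447.

\bibitem[Ha]{Ha} {\sc C.~Hazard}, \emph{On the absence of trapped modes in locally perturbed open waveguides}, IMA J. Appl. Math., 80 (2015), pp. 1049--1062.

\bibitem[H\"o]{Ho} {\sc L.~H\"ormander}, \emph{The analysis of linear partial differential operators}, I and II, Springer, 1983.

\bibitem[JK]{JK} {\sc D.~Jerison and C.~E.~Kenig}, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math., 121 (1985), pp. 463--494.

\bibitem[NW]{NW} {\sc J.~von Neumann and E.~Wigner}, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z., 30 (1929), pp. 465--467.

\bibitem[Re]{Re} {\sc F.~Rellich}, \emph{\"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jahresber. Deutsch. Math.-Verein., 53 (1943), pp. 57--65.

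\bibitem[Ru]{Ru} {\sc W.~Rudin}, \emph{Division in algebras of infinitely differentiable functions}, J. Math. Mech., 11 (1962), pp. 797--809.

\bibitem[St]{St} {\sc E.~M.~Stein}, \emph{Harmonic analysis}, Princeton University Press, 1993.

\bibitem[Ta]{Ta} {\sc D.~Tataru}, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci., 26 (1998), pp. 185--206.

\bibitem[Wa]{Wa} {\sc M.~Watanabe}, \emph{Scattering theory for bulk and surface waves in an impedance half-space, I: radiation conditions and a Rellich-type theorem}, arXiv:2610.27885.

\bibitem[We]{We} {\sc R.~Weder}, \emph{Spectral and scattering theory for wave propagation in perturbed stratified media}, Springer, 1991.

\bibitem[Wi]{Wi} {\sc C.~H.~Wilcox}, \emph{Sound propagation in stratified fluids}, Springer, 1984.

\bibitem[Xu]{Xu} {\sc Y.~Xu}, \emph{Radiation condition and scattering problem for time-harmonic acoustic waves in a stratified medium with a nonstratified inhomogeneity}, IMA J. Appl. Math., 54 (1995), pp. 9--29.

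\end{thebibliography}
\end{document}
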